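# On Higher Torsion in the Chow Rings and Cohomology of Finite Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite group $G$, we describe the varieties of higher torsion in the Chow ring of $BG$ over $\mathbb Q$. They are unions of Quillen strata, selected by the generalized Frattini subgroups of centralizers. In particular, Leary's upper bound for the eventual exponent of integral cohomology is exactly the eventual exponent of this Chow ring. Over $\mathbb C$ the bound is at most the square of the true value. For integral cohomology itself we show, at every prime, that the bound can exceed the true value by an arbitrarily large factor.

## 0. INTRODUCTION

Quillen's theorem [17] describes the variety $W(G)$ of the cohomology of a finite group in terms of elementary abelian $p$-subgroups. It does not distinguish classes of order $p$ from classes of higher order, although the orders matter in the study of group actions [4]. Carlson [5] therefore introduced the subvariety $W_n(G)$ on which all integral classes killed by $p^n$ vanish. These subvarieties determine the eventual exponent $\mathrm{ee}(G)$, the least positive integer that kills $H^i(G;\mathbb Z)$ for all large $i$. One would like a version of Quillen's theorem that describes them group-theoretically.

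A non-trivial $p$-group $P$ has $\mathrm{ee}(P)=p$ exactly when it is elementary abelian [1, 10, 13]. For higher exponents, Leary [13, 14] considered the intersection $\Phi_n(P)$ of the subgroups of index at most $p^n$, and showed that $\mathrm{ee}(P)$ divides $p^n$ if $\Phi_n(P)=1$. This bound is attained in many cases, but he found a 2-group for which it is not, and left the case of odd $p$ open. He also suggested that $W_n(G)$ might always be a union of varieties of elementary abelian subgroups [14, Section 11]. Later work has concerned the torsion of order greater than $\mathrm{ee}(G)$ that can occur in finitely many degrees [15, 16].

We prove the desired version of Quillen's theorem, for all $G$ and $n$, with cohomology replaced by Totaro's Chow ring of $BG$ over $\mathbb Q$. Our main result, Theorem 4.1, states that the resulting variety is
$$W_n^{\mathbb Q}(G)=\bigcup_E \operatorname{Im}\bigl(W(E)\to W(G)\bigr),$$
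where $E$ ranges over the elementary abelian $p$-subgroups contained in $\Phi_n$ of a Sylow $p$-subgroup of $C_G(E)$.

Section 1 contains background, and Section 2 constructs cycles of small order. Section 3 shows that cycles of still smaller order cannot exist. There we enlarge a central subgroup to a torus, as in the circle technique of [12], and apply a congruence for binomial coefficients. Karpenko and Merkurjev [11] used the degrees of representations with a given central character in a related way, to compute essential dimension.

The main theorem is proved in Section 4. For integral cohomology it gives an upper bound on $W_n(G)$, which is exact when $n=1$. In Section 5 we deduce that Leary's bound always equals the eventual exponent of the Chow ring over $\mathbb Q$. Section 6 treats the Chow ring over $\mathbb C$. If its eventual exponent for a non-trivial $p$-group $P$ is $p^n$, then $\Phi_{2n-1}(P)=1$, so the eventual exponent bounds both the nilpotency class and the derived length.

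Section 7 shows that the passage to Chow rings is necessary. For every prime $p$ and every $n$ we give a $p$-group with $\mathrm{ee}(P)=p^3$ and $\Phi_n(P)\ne1$. This supplies the examples for odd primes sought in [14, Section 9]. We do not decide whether the cohomological varieties $W_n(G)$ are unions of strata for $n\geq2$, and we do not study exceptional torsion in low degrees.

## 1. NOTATION AND PRELIMINARIES

We use the following conventions.

- $p$ is a prime, $G$ is a finite group, and $P$ is a finite $p$-group.
- $k$ is a subfield of $\mathbb C$, and $K$ is an algebraically closed field of characteristic $p$.
- $W(G)$ is the variety of ring homomorphisms $H^{\rm even}(G;\mathbb Z)\to K$. We write $f(x)$ for the value of a class $f$ at a point $x$.
- $CH_k^*(\Gamma)$ is the Chow ring of the classifying space of a linear algebraic group $\Gamma$ over $k$ [7, 19].
- $e(V)$ is the top Chern class of a representation $V$.
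- $\nu(P)$ is the least $n$ such that $\Phi_n(P)=1$.

Recall that $CH^i_k(\Gamma)=CH^i(U/\Gamma)$, where $U$ is an open subset of a representation, $\Gamma$ acts freely on $U$ with a quotient variety, and the complement of $U$ has codimension greater than $i$. For finite groups there are transfers, and restriction followed by transfer is multiplication by the index. Thus $|G|$ kills $CH^i_k(G)$ for $i>0$. Let $\mathrm{ee}_k(G)$ be the least positive integer that kills $CH_k^i(G)$ for all large $i$.

The cycle map $CH^i_k(G)\to H^{2i}(G;\mathbb Z)$ preserves products, restrictions, transfers and Chern classes. We use it to evaluate cycles at points of $W(G)$, and define
$$W^k_n(G)=\{x\in W(G)\mid f(x)=0\text{ whenever }f\in CH^*_k(G)\text{ and }p^nf=0\}.$$
These varieties are covariant in $G$, and
$$W_n(G)\subseteq W_n^{\mathbb C}(G)\subseteq W_n^k(G)\subseteq W_n^{\mathbb Q}(G).$$

If $E$ is elementary abelian, we identify $W(E)$ with $E\otimes K$. For a character $\varphi$ of $E$, write $\varphi(x)$ for $c_1(\varphi)(x)$. Call $x\in W(E)$ *generic* if the homomorphism $\varphi\mapsto\varphi(x)$ is injective. For generic $x$, we have $e(V)(x)\neq0$ if and only if $V^E=0$. By [17], each point of $W(G)$ is the image of a generic point of $W(E)$ for some $E\leq G$, and $E$ is unique up to conjugacy.

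We need three standard facts.

**Lemma 1.1.**

(i) *If $G\leq GL_m(k)$, then $CH^*_k(G)/(c_1,\dots,c_m)\cong CH^*(GL_m/G)$. This ring vanishes in degrees greater than $m^2$.*

(ii) *If $\Gamma'$ is the kernel of a surjection $(\chi_1,\dots,\chi_r):\Gamma\to\mathbb G_m^r$, then*
$$CH^*_k(\Gamma')=CH_k^*(\Gamma)/(c_1(\chi_1),\dots,c_1(\chi_r)).$$

(iii) *For $U$ as above, the representation ring of $\Gamma$ maps onto $K_0(U/\Gamma)$.*

Part (i) is [20, Theorem 5.1]. Part (ii) follows from the localization sequence for the complement of the zero section of a line bundle, applied $r$ times. Part (iii) follows from homotopy invariance and localization in equivariant $K$-theory [18].

We also use a form of the Ritter–Segal theorem [3, 8]: every non-trivial simple $\mathbb QP$-module is isomorphic to
$$\ker\bigl(\mathbb Q[P/H]\to\mathbb Q[P/H']\bigr)\tag{1}$$
for some subgroups $H<H'$ with $|H':H|=p$. The dimension of this module is $(p-1)|P:H'|$.

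**Lemma 1.2.** *For a central elementary abelian subgroup $E$ of $P$, the following are equivalent:*

(a) *$E\leq\Phi_n(P)$;*

(b) *every simple $\mathbb QP$-module on which $E$ acts non-trivially has dimension at least $(p-1)p^n$.*

*When they hold, $p^n$ divides the dimension of every representation of $P$ over $\mathbb Q(\mu_p)$ on which $E$ acts by a non-trivial character.*

**Proof.** Assume (a). If the module (1) has dimension less than $(p-1)p^n$, then $|P:H|\leq p^n$, so $E\leq H$. Being central, $E$ acts trivially on $\mathbb Q[P/H]$. This gives (b).

If (a) fails, choose $H$ of index at most $p^n$ that does not contain $E$. Then $E$ acts non-trivially on a simple summand of $\mathbb Q[P/H]$. This summand has dimension less than $p^n$, so (b) fails.

For the last assertion, regard the representation as a $\mathbb QP$-module. This multiplies its dimension by $p-1$, and each simple summand has dimension $(p-1)p^j$ with $j\geq n$. ∎

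## 2. CYCLES OF SMALL ORDER

The use of Adams operations in the next proof is classical; compare [6].

**Lemma 2.1.** *If $V$ is a non-trivial simple $\mathbb QP$-module of dimension at most $(p-1)p^{n-1}$, then $p^nc_j(V)=0$ in $CH^*_{\mathbb Q}(P)$ for all $j>0$.*

**Proof.** Write $V$ in the form (1), so that $|P:H|\leq p^n$. Since $H$ is normal in $H'$, it fixes a non-zero vector of $V$. Thus $e(V)$ restricts to zero on $H$, and is killed by $|P:H|$.

Now let $0<j<\dim V$. If $\ell$ is prime to $p$, then $\psi^\ell V=V$, because the character of $V$ is rational. The splitting principle gives $c_j(\psi^\ell V)=\ell^jc_j(V)$. Hence $c_j(V)$, whose order is a power of $p$, is killed by the $p$-part of $\ell^j-1$.

For odd $p$, take $\ell=1+p$. Then $v_p(\ell^j-1)=v_p(j)+1\leq n$, because $j<p^n$. For $p=2$, take $\ell=5$. Then $v_2(\ell^j-1)=v_2(j)+2\leq n$, because $j<2^{n-1}$. ∎

**Proposition 2.2.** *For every $k$, the number $\mathrm{ee}_k(P)$ divides $p^{\nu(P)}$.*

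**Proof.** We may assume that $n=\nu(P)>0$. Let $V$ be the sum of the non-trivial simple $\mathbb QP$-modules of dimension at most $(p-1)p^{n-1}$. By Lemma 1.2, its kernel contains no central subgroup of order $p$, so $V$ is faithful. Lemma 2.1 and the Whitney formula show that $p^n$ kills its Chern classes of positive degree. By Lemma 1.1(i), the ideal they generate contains $CH^i_k(P)$ for all $i>(\dim V)^2$. ∎

Next we prove a local form of this bound.

**Proposition 2.3.** *Let $E\leq G$ be elementary abelian, let $P$ be a Sylow $p$-subgroup of $C_G(E)$, and let $x\in W(E)$ be generic. If $E\not\leq\Phi_n(P)$, then some $f\in CH^*_{\mathbb Q}(G)$ satisfies $p^nf=0$ and $f(x)\ne0$.*

**Proof.** The subgroup $E$ is central in $P$. By Lemma 1.2, it acts non-trivially on a simple $\mathbb QP$-module $V$ of dimension at most $(p-1)p^{n-1}$. Since $V^E$ is a submodule, it is zero. Let $I$ be the augmentation ideal of $\mathbb QE$, and put
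$$h=e(V)\,e(\operatorname{Ind}_E^P I).$$
Then $h(x)\neq0$, and $p^nh=0$ by Lemma 2.1.

Let $R\subseteq CH^*_{\mathbb Q}(P)$ be the subring generated by Chern classes of rational representations. We shall take $f=\operatorname{tr}_P^G(hu)$ for a suitable $u\in R$.

A transfer to $E$ from a proper subgroup $E'$ vanishes at $x$. Indeed, it is annihilated by $c_1(\varphi)$ for any non-trivial character $\varphi$ of $E/E'$. The double coset formula in cohomology therefore expresses $\operatorname{tr}_P^G(hu)(x)$ as the sum of $(hu)(gx)$ over the cosets $Pg$ with $gEg^{-1}\leq P$.

If such a conjugate $E'=gEg^{-1}$ differs from $E$, then $E\cap E'$ fixes a non-zero vector in $I$. It follows that $E'$ fixes a non-zero vector in $\operatorname{Ind}_E^PI$, and so $h(gx)=0$. Write $N=N_G(E)$, and for $g\in N$ let $\theta_g:R\to K$ be evaluation at $gx$. We have shown that
$$\operatorname{tr}_P^G(hu)(x)=\sum_{Pg\in P\backslash N}\theta_g(h)\theta_g(u).\tag{2}$$

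Let $C'\leq N$ be the subgroup of elements that act on $E$ as scalars. We claim that $\theta_g=\theta_1$ if and only if $g\in C'$. A scalar automorphism of $E$ preserves every rational representation of $E$ up to isomorphism, which gives one implication.

For the other, let $\varphi$ be a non-trivial character of $E$. Induce to $P$ the rational representation with character $\varphi+\dots+\varphi^{p-1}$. The top Chern class of the result has value $(-\varphi(x)^{p-1})^{|P:E|}$ at $x$. So if $\theta_g=\theta_1$, then $\varphi(gx)\in\mathbb F_p^\times\varphi(x)$ for every $\varphi$. Since $x$ is generic, every non-trivial character of $E$ is then an eigenvector for $g$. Hence $g\in C'$, proving the claim.

Collecting equal homomorphisms in (2), we find that $\theta_1$ has coefficient $|C':P|\,h(x)$. This is non-zero in $K$, since $|C':C_G(E)|$ divides $p-1$. Distinct ring homomorphisms to a field are linearly independent, so (2) is non-zero for some $u$. ∎

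## 3. A DIVISIBILITY LEMMA

Throughout this section, $A\cong(\mathbb Z/p^a)^r$ is a non-trivial central subgroup of $P$, and $E$ is its subgroup of elements of order dividing $p$. We assume that $k$ contains the $p^a$th roots of unity. We fix a power $d$ of $p$, possibly $1$, with the following property:

$(*)$ *Every irreducible representation of $P$ over $k$ on which $E$ acts non-trivially has dimension divisible by $d$.*

Identify $A$ with the $p^a$-torsion subgroup of $T=\mathbb G_m^r$, and form the central product
$$\widetilde P=(P\times T)/A.$$
Let $t_1,\dots,t_r$ be the coordinate characters of $T$, and put $s_i=c_1(t_i)$. Then $CH^*_k(T)=\mathbb Z[s_1,\dots,s_r]$. We use multi-index notation for monomials.

**Lemma 3.1.** *Let $y\in CH^m_k(\widetilde P)$. If $\beta_i\equiv-1\pmod d$ for some $i$, then the coefficient of $s^\beta$ in the restriction of $y$ to $T$ is divisible by $d$.*

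**Proof.** We may assume that $d>1$ and $|\beta|=m$. Represent $y$ by a cycle on a smooth variety $U/\widetilde P$. The structure sheaf of a subvariety $Z$ has Chern character $[Z]$ plus terms of higher codimension [9, Section 15.2]. By Lemma 1.1(iii), there is therefore a virtual representation $Y$ of $\widetilde P$ over $k$ such that
$$\operatorname{ch}_j(Y)=0\quad(j<m),\qquad \operatorname{ch}_m(Y)=y$$
in $CH^*_k(\widetilde P)\otimes\mathbb Q$.

Write the restriction of $Y$ to $T$ as $\sum_{\lambda\in\mathbb Z^r} n_\lambda t^\lambda$. Its Chern character is obtained by setting $t_i=e^{s_i}$, and has no terms of degree less than $m$. Since $t_i-1$ has leading term $s_i$, the coefficient we seek is the coefficient of $(t-1)^\beta$ in the expansion of $\sum n_\lambda t^\lambda$ about $t=1$. This is
$$\sum_\lambda n_\lambda\prod_{j=1}^r\binom{\lambda_j}{\beta_j}.$$
We show that $d$ divides each summand.

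Since $T$ is central in $\widetilde P$, each of its weight spaces in a representation of $\widetilde P$ is a representation of $P$. If $\lambda\notin p\mathbb Z^r$, then $E$ acts on the $\lambda$-weight space by a non-trivial character. In this case $d$ divides $n_\lambda$ by $(*)$.

If $\lambda\in p\mathbb Z^r$, use the identity
$$(\lambda_i-\beta_i)\binom{\lambda_i}{\beta_i}=(\beta_i+1)\binom{\lambda_i}{\beta_i+1},$$
which holds for every integer $\lambda_i$. The right side is divisible by $d$, and $\lambda_i-\beta_i\equiv1\pmod p$. Hence $d$ divides $\binom{\lambda_i}{\beta_i}$. ∎

**Theorem 3.2.** *If $f\in CH^*_k(P)$ is killed by $p^{a-1}d$, then its restriction to $A$ is divisible by $p$. In particular, $f$ vanishes on $W(A)$.*

**Proof.** We may assume that $f$ is homogeneous. The characters $t_i^{p^a}$ extend to characters $\chi_i$ of $\widetilde P$ that are trivial on $P$. Together they give a surjection $\widetilde P\to\mathbb G_m^r$ with kernel $P$.

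By Lemma 1.1(ii), $f$ lifts to a homogeneous element $\tilde f$ of $CH^*_k(\widetilde P)$. Since $p^{a-1}d$ also kills $f^d$, the same lemma gives homogeneous elements $y_i$ such that
$$p^{a-1}d\,\tilde f^{\,d}=\sum_i c_1(\chi_i)\,y_i .$$
Let $F=\sum F_\alpha s^\alpha$ be the restriction of $\tilde f$ to $T$. Restricting the equation to $T$ and cancelling $p^{a-1}$, we obtain
$$d\,F^d=p\sum_i s_i\,(y_i|_T)\qquad\text{in }\mathbb Z[s_1,\dots,s_r].$$

Compare the coefficients of $s^{d\alpha}$. On the right we need the coefficient of $s^{d\alpha}/s_i$ in $y_i|_T$, for each $i$ with $\alpha_i>0$. The exponent of $s_i$ in this monomial is $d\alpha_i-1$. By Lemma 3.1, the coefficient on the right is therefore divisible by $pd$.

Since $d$ is a power of $p$, we have $F^d\equiv\sum F_\alpha s^{d\alpha}\pmod p$. The coefficient on the left is thus congruent to $dF_\alpha$ modulo $pd$. So $p$ divides every $F_\alpha$. Finally, $f$ and $F$ have the same restriction to $A$. ∎

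**Corollary 3.3.** *If $G$ contains $P$, and $k_0$ is a subfield of $k$, then $p^ad$ divides $\mathrm{ee}_{k_0}(G)$.*

**Proof.** Choose $C\leq A$ of order $p$, and a generic point $x\in W(C)$. The total Chern class of $\mathbb QG$ restricts to $(1-u^{p-1})^{|G|/p}$ in $H^*(C;\mathbb Z)$, where $u$ generates $H^2$. So some Chern class $f$ of positive degree has $f(x)\neq0$. If $m$ is prime to $p$, then $mf^j$ is also non-zero at $x$. By Theorem 3.2, it is not killed by $p^{a-1}d$. Hence the order of $f^j$ is divisible by $p^ad$ for every $j>0$. ∎

## 4. VARIETIES FOR HIGHER TORSION IN THE CHOW RING

Let $\mathcal E_n(G)$ be the set of elementary abelian $p$-subgroups $E$ of $G$ such that $E\leq\Phi_n(P)$, where $P$ is a Sylow $p$-subgroup of $C_G(E)$. The choice of $P$ does not matter. For $n=0$ this set contains every elementary abelian $p$-subgroup.

**Theorem 4.1.** *Let $G$ be any finite group, and let $n\geq0$. The image of a generic point of $W(E)$ lies in $W^{\mathbb Q}_n(G)$ if and only if $E\in\mathcal E_n(G)$. Moreover,*
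$$W^{\mathbb Q}_n(G)=\bigcup_{E\in\mathcal E_n(G)}\operatorname{Im}\bigl(W(E)\to W(G)\bigr),$$
*and the dimension of this variety is the largest rank of a member of $\mathcal E_n(G)$.*

**Proof.** Suppose that $E\in\mathcal E_n(G)$ is non-trivial. By Lemma 1.2, condition $(*)$ holds for $P$ with $A=E$, $k=\mathbb Q(\mu_p)$ and $d=p^n$. Given $f\in CH^*_{\mathbb Q}(G)$ with $p^nf=0$, extend scalars to $k$ and restrict to $P$. Theorem 3.2 shows that $f$ vanishes on all of $W(E)$. The same conclusion is clear when $E=1$.

If $E\notin\mathcal E_n(G)$, then Proposition 2.3 shows that no generic point of $W(E)$ maps into $W_n^{\mathbb Q}(G)$. Every point of $W(G)$ comes from a generic point for some $E$, so the formula follows. The statement about dimension holds because the maps $W(E)\to W(G)$ are finite. ∎

For integral cohomology we obtain a refinement of [14, Theorem 11.6], and the case $n=1$ of Leary's suggestion.

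**Corollary 4.2.** *Carlson's variety $W_n(G)$ is contained in the union of the images of $W(E)$ for $E\in\mathcal E_n(G)$. Equality holds for $n=1$.*

**Proof.** The inclusion is $W_n(G)\subseteq W_n^{\mathbb Q}(G)$. By [14, Theorem 11.9], $W_1(P)$ contains the image of $W(Z(P)\cap\Phi(P))$ for every $p$-group $P$. Apply this to a Sylow $p$-subgroup of $C_G(E)$. ∎

**Remark.** Leary also raised the stronger possibility that $W_n(G)$ is always the image of $W(H)$ for a single subgroup $H$. This fails already for $n=1$. Let $S=C_p\times C_p$, and let $G=C_p\wr S$ be the regular wreath product, with base $M$.

For $C\leq S$ of order $p$, the normal subgroup $M^C$ has centralizer $M\rtimes C$ and lies in $[M,C]$. It therefore belongs to $\mathcal E_1(G)$, and any such $H$ would contain it. For distinct $C$ and $C'$, however, the subgroup $M^CM^{C'}$ has centralizer $M$, so does not belong to $\mathcal E_1(G)$.

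The theorem also restricts algebraic group actions. If $P$ acts on a projective variety $X$, an element of the equivariant Chow group $CH_0^P(X)$ of [7] has a degree, namely its push-forward to $CH^0_k(P)=\mathbb Z$.

**Corollary 4.3.** *Let $P$ act on a projective variety $X$ over $\mathbb Q$. Suppose that some element of $CH_0^P(X)$ has degree not divisible by $p^{n+1}$. Then every elementary abelian subgroup $E$ of $Z(P)\cap\Phi_n(P)$ has a fixed point in $X(\mathbb C)$.*

**Proof.** Suppose that $E$ has no fixed point. Embed $X$ equivariantly in a projective space. Let $X'$ be the variety of pairs consisting of a point of $X$ and a hyperplane not containing it. Then $X'$ is affine and is a torsor under a vector bundle on $X$. So pull-back identifies the equivariant Chow groups of $X$ with those of $X'$, up to a shift in degree.

The sum of the non-trivial $E$-isotypic components of $\mathbb Q[X']$ is $P$-stable. It generates the unit ideal, since $E$ has no fixed point. Hence there is an equivariant map $X'\to V\setminus\{0\}$, for some rational representation $V$ with $V^E=0$. Thus $e(V)$ acts as zero on $CH_*^P(X)$.

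By the projection formula, the degree of every element of $CH_0^P(X)$ kills $e(V)$ in $CH^*_{\mathbb Q}(P)$. So $p^ne(V)=0$. But $e(V)$ is non-zero at generic points of $W(E)$, contradicting Theorem 4.1. ∎

The finite varieties $P/H$ show that the condition $E\leq\Phi_n(P)$ cannot be weakened.

## 5. THE EXPONENT OF THE CHOW RING

**Theorem 5.1.** *Let $G$ be a finite group, and for each prime $p$ let $G_p$ be a Sylow $p$-subgroup. Then*
$$\mathrm{ee}_{\mathbb Q}(G)=\prod_p p^{\nu(G_p)}.$$
*In particular, the following are equivalent for a $p$-group $P$:*

(a) *$p^n$ kills $CH^i_{\mathbb Q}(P)$ for all large $i$;*

(b) *the subgroups of $P$ of index at most $p^n$ intersect trivially;*

(c) *$P$ embeds in a direct power of the $n$-fold wreath product $C_p\wr\dots\wr C_p$.*

**Proof.** In positive degrees, the $p$-primary part of $CH^*_{\mathbb Q}(G)$ restricts injectively to $G_p$. So the upper bound follows from Proposition 2.2.

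Suppose that $n=\nu(G_p)>0$. The non-trivial normal subgroup $\Phi_{n-1}(G_p)$ contains a central subgroup of order $p$. Lemma 1.2 gives $(*)$ for this subgroup, with $k=\mathbb Q(\mu_p)$ and $d=p^{n-1}$. By Corollary 3.3, $p^n$ divides $\mathrm{ee}_{\mathbb Q}(G)$.

Finally, (b) and (c) both say that $P$ has a faithful permutation representation whose orbits have size at most $p^n$. ∎

The next result is a counterpart of [14, Proposition 8.1], which treats the cohomology of wreath products with $C_p$.

**Corollary 5.2.** *If $P\neq1$ and $S$ is a transitive $p$-group of permutations of a set $\Omega$, then $\mathrm{ee}_{\mathbb Q}(P\wr S)=|\Omega|\,\mathrm{ee}_{\mathbb Q}(P)$.*

**Proof.** Let $n=\nu(P)$. If $X$ is a faithful $P$-set with orbits of size at most $p^n$, then $X\times\Omega$ is a faithful $P\wr S$-set with orbits of size at most $p^n|\Omega|$. This gives the upper bound.

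Choose a central subgroup $C\leq\Phi_{n-1}(P)$ of order $p$, and let $E$ be the diagonal in $C^\Omega$. Let $V$ be an irreducible representation of $P\wr S$ over $\mathbb Q(\mu_p)$ on which $E$ acts non-trivially. Decompose $V$ into weight spaces for $C^\Omega$. Each weight is non-trivial on some factor, so Lemma 1.2 shows that each weight space has dimension divisible by $p^{n-1}$.

The stabilizer in $S$ of a weight must fix a point of $\Omega$. Otherwise its orbits would all have size divisible by $p$, and the weight would be trivial on $E$. So each orbit of weights has size divisible by $|\Omega|$. Now apply Corollary 3.3 with $d=p^{n-1}|\Omega|$. ∎

## 6. THE CHOW RING OVER THE COMPLEX NUMBERS

Extending the base field can lower the order of a cycle. The next theorem limits the effect on the eventual exponent.

**Theorem 6.1.** *Let $P\ne1$ have exponent $p^b$, and suppose that $\mathrm{ee}_{\mathbb C}(P)=p^n$. Then $b\leq n$ and*
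$$n\leq\nu(P)\leq n+b-1\leq 2n-1.$$
*Consequently $P$ has derived length at most $2n-1$ and nilpotency class at most $p^{2n-2}$.*

**Proof.** Proposition 2.2 gives $n\leq\nu(P)$. Corollary 3.3, applied to a cyclic subgroup of order $p^b$ with $d=1$, gives $b\leq n$.

Let $E$ be any central subgroup of order $p$. Choose an irreducible complex representation that is non-trivial on $E$, of least possible degree $d$. Character degrees are powers of $p$, so $(*)$ holds, and Corollary 3.3 gives $d\leq p^{n-1}$.

This representation is induced from a linear character $\varphi$ of a subgroup of index $d$. The subgroup $\ker\varphi$ does not contain $E$, and has index at most $dp^b$ in $P$. Thus $\Phi_{n+b-1}(P)$ contains no central subgroup of order $p$, and so is trivial.

The last assertion holds because the $m$-fold wreath product of $C_p$ has derived length $m$ and class $p^{m-1}$. ∎

**Proposition 6.2.** *If the Sylow $p$-subgroups of $G$ have exponent $p$, then $W^k_n(G)=W^{\mathbb Q}_n(G)$ for every $k$ and $n$.*

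**Proof.** Every irreducible complex representation of a finite group of exponent $p$ is induced from a character with values in $\mu_p$, so is defined over $\mathbb Q(\mu_p)$. We may therefore take $k=\mathbb C$ in the first paragraph of the proof of Theorem 4.1. This gives $W^{\mathbb Q}_n(G)\subseteq W^{\mathbb C}_n(G)$. ∎

**Corollary 6.3.** *If $q$ is a power of $p$ and $m\geq2$, then the $p$-part of $\mathrm{ee}_k(GL_m(\mathbb F_q))$ is $pq^{m-2}$ for every $k$.*

**Proof.** Let $P$ be the upper unitriangular group. For each non-trivial additive character $\psi$ of $\mathbb F_q$, the conditions $g_{1j}=0$ for $1<j<m$ and $\psi(g_{1m})=1$ define a subgroup of index $pq^{m-2}$. The intersection of these subgroups meets $Z(P)$ trivially. So $p^{\nu(P)}\leq pq^{m-2}$, and Proposition 2.2 gives the upper bound.

The first row and last column form a Heisenberg subgroup. Its irreducible complex representations that are non-trivial on $Z(P)$ have degree $q^{m-2}$. Corollary 3.3 gives the lower bound. ∎

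**Remark.** In general $W_n^{\mathbb C}(G)$ can be smaller than $W_n^{\mathbb Q}(G)$. Let
$$L=\langle x,y,c\mid x^4=y^4=c^4=1,\ c\text{ central},\ [x,y]=c^2\rangle.$$
Let $\rho:L\to GL_2(\mathbb C)$ send $x$ and $y$ to generators of the quaternion group in $SL_2(\mathbb C)$, and $c$ to the scalar $\sqrt{-1}$. Then $\rho\otimes\rho^*$ is a sum of linear characters, each the square of a character of order dividing four. Hence
$$4c_2(\rho)-c_1(\rho)^2=c_2(\rho\otimes\rho^*)=0.$$

Let $G\leq L\times L$ be the subgroup on which the two copies $\rho_1,\rho_2$ of $\rho$ have equal determinants. The class $c_2(\rho_1)-c_2(\rho_2)$ is killed by four, and is non-zero on $E=\langle(c^2,1)\rangle$. So $W(E)$ does not map into $W_2^{\mathbb C}(G)$.

On the other hand, consider an irreducible complex representation of $G$ that is non-trivial on $E$. If $(1,c^2)$ acts non-trivially, its degree is at least four. Otherwise its degree is at least two and $(c,c)$ acts as $\pm\sqrt{-1}$. In both cases the corresponding simple $\mathbb QG$-module has dimension at least four. By Lemma 1.2, $E\in\mathcal E_2(G)$.

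## 7. GROUPS WHOSE COHOMOLOGY HAS MUCH SMALLER EXPONENT

We now show that no bound like that of Theorem 6.1 holds for integral cohomology. As in Leary's example [14, Section 9], which was suggested by [2], we increase the orders of the generators of a Heisenberg group. We also work over an extension of $\mathbb F_p$, where a commutator form of large rank over $\mathbb F_p$ becomes a single cup product.

Let $q=p^m$, with $m\geq2$. Let $\mathcal O$ be the ring of integers in the unramified extension of $\mathbb Q_p$ with residue field $\mathbb F_q$, and put $\mathcal O_j=\mathcal O/p^j$. Define $P(q)$ to be the set $\mathcal O_3\times\mathcal O_3\times\mathbb F_q$ with multiplication
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+\overline{ab'}),$$
where the bar denotes reduction modulo $p$. Let $Z$ be the central subgroup of elements $(0,0,c)$.

**Theorem 7.1.** *For every prime $p$, the group $P=P(q)$ satisfies*
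$$\mathrm{ee}(P)=p^3,\qquad \nu(P)=m+1,\qquad \mathrm{ee}_k(P)=p^{m+1}\ \text{ for every }k.$$

**Proof.** Let $\psi$ be a non-trivial character of $Z$. The elements with $a\in p\mathcal O_3$ and $\psi(c)=1$ form a subgroup of index $pq$. The intersection of these subgroups meets $Z$ trivially. Also $P/Z$ is abelian of exponent $p^3\leq pq$. Hence $\nu(P)\leq m+1$.

The commutator pairing $\psi(\overline{ab'-a'b})$ on $P/Z$ has a radical of index $q^2$. So every irreducible complex representation that is non-trivial on $Z$ has degree $q$. Corollary 3.3 and Proposition 2.2 now give the last two assertions.

We turn to cohomology. Fix a $\mathbb Z_p$-basis $w_1,\dots,w_m$ of $\mathcal O$. The coordinates $a$ and $b$ define classes $\alpha,\beta\in H^1(P;\mathcal O_3)$. Write $\alpha=\sum w_i\alpha_i$, with $\alpha_i\in H^1(P;\mathbb Z/p^3)$. Graded commutativity gives $\alpha^2=\sum w_i^2\alpha_i^2$.

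Each $\alpha_i^2$ is inflated from an element of $H^2(\mathbb Z/p^3;\mathbb Z/p^3)\cong\mathbb Z/p^3$ that is killed by two. Such an element is divisible by $p^2$. The same applies to $\beta$, and therefore
$$(\alpha\beta)^2=-\alpha^2\beta^2=0\quad\text{in }H^4(P;\mathcal O_3).\tag{3}$$

Choose a function $\tilde c:P\to\mathcal O_3$ lifting the coordinate $c$. The multiplication rule shows that the cocycle $\alpha\cup\beta+\delta\tilde c$ takes values in $p\mathcal O_3$. Write it as $p\sigma$, where $\sigma$ is a cocycle with values in $\mathcal O_2$. Let $\bar\sigma\in H^2(P;\mathbb F_q)$ be the class of its reduction.

By (3), $\bar\sigma^2$ is killed by the map induced by $p^2:\mathbb F_q\to\mathcal O_3$. It therefore comes from $H^3(P;\mathcal O_2)$ under the connecting map for
$$0\to\mathbb F_q\to\mathcal O_3\to\mathcal O_2\to0.$$
This map factors through the integral Bockstein, so $\bar\sigma^2$ is the reduction of a class $F\in H^4(P;\mathcal O)$ with $p^2F=0$. Write $F=\sum w_iF_i$, where each $F_i\in H^4(P;\mathbb Z)$ is killed by $p^2$.

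On $Z$, the class $\bar\sigma$ is the Bockstein of the coordinate $c$. Reduction modulo $p$ is injective on $H^4(Z;\mathcal O)$, so
$$F|_Z=\Bigl(\sum w_iu_i\Bigr)^2$$
for a basis $u_1,\dots,u_m$ of $H^2(Z;\mathbb Z)$. Suppose that all the $F_i$ vanish at $x\in W(Z)$. Then $\sum\tau(\bar w_i)u_i(x)=0$ for each of the $m$ embeddings $\tau:\mathbb F_q\to K$. The matrix $(\tau(\bar w_i))$ is invertible, so $x=0$.

If an elementary abelian subgroup $E$ is not contained in $Z$, then some character of $P/Z$ is non-trivial on $E$. Its first Chern class is killed by $p^3$ and is non-zero at every generic point of $W(E)$.

Together these facts show that $W_3(P)=\{0\}$. Since $H^*(P;\mathbb Z)$ is finitely generated, $\mathrm{ee}(P)$ divides $p^3$. Equality holds because $P$ retracts onto a cyclic subgroup of order $p^3$. ∎

**Corollary 7.2.** *For each odd prime $p$ there is a $p$-group $G$ with $\mathrm{ee}(G)=p^p$ and $\Phi_p(G)\neq1$.*

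**Proof.** Take $G=P(p^p)\times C_{p^p}$. Classes inflated from the two factors show that $W_p(G)=\{0\}$, and the cyclic factor gives $\mathrm{ee}(G)\geq p^p$. The subgroup $\Phi_p(G)$ contains $\Phi_p(P(p^p))\neq1$. ∎

**Corollary 7.3.** *For $m\geq3$, the kernel of the cycle map*
$$CH^i_{\mathbb C}(P(p^m))\longrightarrow H^{2i}(P(p^m);\mathbb Z)$$
*contains an element of order $p^{m-2}$ for infinitely many $i$.*

**Proof.** The source has an element of order $p^{m+1}$ in infinitely many degrees, whereas $p^3$ kills the target in all large degrees. ∎
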